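# The Betti numbers of stacks of $G$-bundles on a curve, without the Langlands lemma

Claude

*Autonomous unpublished manuscript*

The Harder–Narasimhan stratification yields a recursion for the Poincaré series of the stack of semi-stable $G$-bundles on a curve ([HN], [AB]). Zagier [Za] solved it for $GL_n$. Laumon and Rapoport [LR], following a suggestion of Kottwitz, treated reductive groups. Their main result is the closed formula of [LR] Theorem 3.4, a case of their combinatorial Theorem 2.4.

Their method is to substitute one infinite series into another, interchange the summations, and cancel terms by Langlands' combinatorial lemma. Convergence is handled with Arthur's functions $\Gamma$ and $\widehat\Gamma$. The method was taken over by Ho and Liu [HL] and by Liu and Schaffhauser [LS]. Reineke's proof for quivers [Re] also substitutes and cancels. The simplest version known to us for general $G$ is obtained by using Labesse's proof of the Langlands lemma ([La] §3), which rests on the binomial identity and a scalar product.

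In this note we prove both theorems by a telescoping argument. We cut off the recursion at a variable point of the Weyl chamber and move this point along a simple coroot. The terms which enter form the same cut-off sum for a maximal Levi subgroup. For vector bundles the reason is visible: a polygon which lies under a strictly concave polygon and touches it at a vertex has a concave corner there, so its two halves can be chosen independently. The closed formula, once cut off, varies in the same way for trivial reasons, and induction on the rank finishes the proof.

Labesse's argument is itself short, so the gain is in the number of ingredients more than in length. No series is substituted into another and no alternating sum has to be shown to vanish. The Langlands lemma, Arthur's lemma on $\Gamma$ and $\widehat\Gamma$, and the scalar product all disappear. What replaces them is the sign of the off-diagonal Cartan integers.

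Cut-offs of this kind are due to Arthur, and the identity $S_Q=F_Q$ of section 2 is of the type studied in [Ar1] §6 and [Ar2] §2. Here it is proved directly and the inversion is read off from it. The idea of proving an identity by crossing walls occurs in Langlands' notes [Lan]. Inequality (3) below is classical; compare [Dr] §4.

Section 1 contains the notation and two elementary lemmas. The inversion is carried out in section 2. There we also show that the auxiliary Theorem 2.1 of [LR] needs a stronger convergence hypothesis than the printed one, and we prove it under that hypothesis. Section 3 deals with $G$-bundles, including the correction made in [HL] when the derived group is not simply connected. Section 4 specializes to $GL_n$.

## 1. Dominant points.

Let $G$ be a connected reductive group over a perfect field $k$, with a minimal parabolic subgroup $P_0$ and a Levi subgroup $M_0$ of $P_0$. Let $\mathcal P$ be the set of standard parabolic subgroups $P=M_PN_P$. We write $A_0$ for the maximal split central torus of $M_0$, and $A'_P$ for the maximal split quotient torus of $M_P$.

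Put $\mathfrak a_0=\mathbb R\otimes X_*(A_0)$. Let $\Delta$ be the set of simple roots and $\Delta^P\subset\Delta$ the set of simple roots of $M_P$. For $P\subset Q$ put $\Delta_P^Q=\Delta^Q-\Delta^P$. For $\alpha\in\Delta^Q$ define $Q_\alpha\in\mathcal P$ by $\Delta^{Q_\alpha}=\Delta^Q-\{\alpha\}$.

The common kernel $\mathfrak a_Q\subset\mathfrak a_0$ of the roots in $\Delta^Q$ contains $X_*(A'_Q)$ as a lattice. Every $x\in\mathfrak a_0$ has a unique expression
$$x=[x]_Q+\sum_{\alpha\in\Delta^Q}\varpi^Q_\alpha(x)\,\alpha^\vee,\qquad [x]_Q\in\mathfrak a_Q. \tag{1}$$
If $P\subset Q$ and $\nu\in\mathfrak a_P$, applying $[\cdot]_P$ gives
$$\nu=[\nu]_Q+\sum_{\alpha\in\Delta_P^Q}\varpi^Q_\alpha(\nu)\,[\alpha^\vee]_P. \tag{2}$$
The $\varpi_\alpha^Q$, $\alpha\in\Delta_P^Q$, are thus coordinates on each fibre of $\mathfrak a_P\to\mathfrak a_Q$. Let $\tau_P^Q$ and $\widehat\tau_P^Q$ be the characteristic functions of
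$$\{\nu\in\mathfrak a_P\mid\alpha(\nu)>0,\ \forall\alpha\in\Delta_P^Q\}\quad\text{and}\quad\{\nu\in\mathfrak a_P\mid\varpi^Q_\alpha(\nu)>0,\ \forall\alpha\in\Delta_P^Q\}.$$
In [LR] their values are written $\tau_P^Q([\nu]^Q)$ and $\widehat\tau_P^Q([\nu]^Q)$, and $|\Delta_P^Q|$ is written $\dim(\mathfrak a_P^Q)$.

A *$Q$-type* is a pair $(P,\nu)$ with $P\subset Q$, $\nu\in\mathfrak a_P$ and $\tau_P^Q(\nu)=1$. A point $x\in\mathfrak a_0$ is *$Q$-dominant* if $\alpha(x)\ge0$ for all $\alpha\in\Delta^Q$. We denote by $C_Q$ the open convex cone where all these inequalities are strict. The sum $e^Q$ of the positive coroots of $M_Q$ lies in $C_Q$, and it is a combination of the $\alpha^\vee$, $\alpha\in\Delta^Q$, with positive coefficients.

Write $y\le_Qx$ if $x-y\in\sum_{\alpha\in\Delta^Q}\mathbb R_{\ge0}\,\alpha^\vee$. Since $\alpha(\beta^\vee)\le0$ for distinct simple roots $\alpha,\beta$, we have
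$$y\le_{Q_\alpha}x\ \Longrightarrow\ \alpha(y)\ge\alpha(x). \tag{3}$$
The first consequence of (3) is well known.

**Lemma 1.1.** — *Let $x$ be $Q$-dominant and $\alpha\in\Delta^Q$. Then $\varpi_\alpha^Q(x)\ge0$, with strict inequality if $\alpha(x)>0$. In particular $\tau_P^Q\le\widehat\tau_P^Q$.*

*Proof:* Put $\lambda=[x]_Q$ and take the least $s\ge0$ with $\lambda\le_Qx+se^Q$. If $s>0$, then $\lambda\le_{Q_\beta}x+se^Q$ for some $\beta\in\Delta^Q$, and (3) gives the contradiction $0\ge\beta(x+se^Q)>0$. Hence $\lambda\le_Qx$. If moreover $\varpi_\alpha^Q(x)=0$, then (3) gives $0\ge\alpha(x)$. ∎

The second is the remark on polygons made in the introduction.

**Lemma 1.2.** — *Let $x\in C_Q$, $\alpha\in\Delta^Q$, $P\in\mathcal P$ and $\nu\in\mathfrak a_P$, with $\nu\le_{Q_\alpha}x$. Then $(P,\nu)$ is a $Q$-type if and only if it is a $Q_\alpha$-type.*

*Proof:* By (3) we have $\alpha(\nu)>0$, and so $\alpha\notin\Delta^P$. Thus $P\subset Q$ is equivalent to $P\subset Q_\alpha$, and the one extra inequality required of a $Q$-type holds. ∎

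## 2. The inversion formula.

For each $P\in\mathcal P$ let $L_P$ be a subset of $\mathfrak a_P$ which meets every bounded set in a finite set and is stable under translation by $\sum_{\alpha\in\Delta}\mathbb Z[\alpha^\vee]_P$. We assume that $[L_P]_Q\subset L_Q$ for $P\subset Q$. The case considered in [LR] is $L_P=X_*(A'_P)$.

Let $\mathfrak P$ be the set of pairs $(P,\nu)$ with $\nu\in L_P$. Functions on $\mathfrak P$ are extended by zero to all $\nu\in\mathfrak a_P$. A sum over $(P,\nu)\to(Q,\lambda)$ is taken over the $(P,\nu)\in\mathfrak P$ with $P\subset Q$ and $[\nu]_Q=\lambda$.

Let $A$ be a complete Hausdorff topological abelian group. A function $f:\mathfrak P\to A$ is *$\tau$-summable* if, for each $(Q,\lambda)\in\mathfrak P$, the family of the $\tau_P^Q(\nu)f(P,\nu)$, $(P,\nu)\to(Q,\lambda)$, is summable ([Bo] III §5). We define *$\widehat\tau$-summable* in the same way. By the Cauchy criterion, a summable family can be summed over any subset of its indices, and this sum is continuous for pointwise convergence of the characteristic function of the subset.

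**Theorem 2.1.** — *Let $a$ be $\widehat\tau$-summable and $b$ be $\tau$-summable. Suppose that, for all $(Q,\lambda)\in\mathfrak P$,*
$$a(Q,\lambda)=\sum_{(P,\nu)\to(Q,\lambda)}\tau_P^Q(\nu)\,b(P,\nu). \tag{4}$$
*Then, for all $(Q,\lambda)\in\mathfrak P$,*
$$b(Q,\lambda)=\sum_{(P,\nu)\to(Q,\lambda)}(-1)^{|\Delta_P^Q|}\,\widehat\tau_P^Q(\nu)\,a(P,\nu). \tag{5}$$

*Proof:* For $x\in C_Q$ put
$$S_Q(x)=\sum_{\substack{(P,\nu)\ Q\text{-type}\\ \nu\le_Qx}}b(P,\nu),$$
$$F_Q(x)=\sum_{P\subset Q}(-1)^{|\Delta_P^Q|}\sum_{(u_\beta)}a\Bigl(P,\bigl[x+\textstyle\sum_\beta u_\beta\beta^\vee\bigr]_P\Bigr),$$
where $(u_\beta)$ runs over the families of positive real numbers indexed by $\Delta_P^Q$.

Let $\lambda=[x]_Q$. Both expressions vanish if $\lambda\notin L_Q$. Otherwise $S_Q(x)$ is a part of the series (4). By Lemma 1.1, $F_Q(x)$ is a part of the series (5), namely the part where
$$\varpi_\beta^Q(\nu)>\varpi_\beta^Q(x)\qquad(\forall\beta\in\Delta_P^Q).$$
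So both are defined. We show that $S_Q=F_Q$ by induction on $|\Delta^Q|$. For $Q=P_0$ this is (4).

Let $\alpha\in\Delta^Q$ and $s>0$, with $x$ and $x+s\alpha^\vee$ in $C_Q$. The set $\{\nu\le_Qx+s\alpha^\vee\}$ is the disjoint union of $\{\nu\le_Qx\}$ and of the slices $\{\nu\le_{Q_\alpha}x+u\alpha^\vee\}$, $0<u\le s$. Lemma 1.2 therefore gives
$$S_Q(x+s\alpha^\vee)-S_Q(x)=\sum_{0<u\le s}S_{Q_\alpha}(x+u\alpha^\vee).$$
Now replace $x$ by $x+s\alpha^\vee$ in $F_Q$. The terms with $\alpha\in\Delta^P$ do not change, since $[\alpha^\vee]_P=0$. In the terms with $P\subset Q_\alpha$, the range $u_\alpha>0$ shrinks to $u_\alpha>s$. Hence
$$F_Q(x+s\alpha^\vee)-F_Q(x)=\sum_{0<u\le s}F_{Q_\alpha}(x+u\alpha^\vee).$$
In both formulas only the finitely many $u$ with $[x+u\alpha^\vee]_{Q_\alpha}\in L_{Q_\alpha}$ contribute, and the right hand sides agree by induction.

Fix $\lambda\in L_Q$. On the set $\{x\in C_Q\mid[x]_Q=\lambda\}$, which is open and convex in the coordinates (1), the function $S_Q-F_Q$ is constant along every segment parallel to a coordinate axis. It is therefore locally constant, hence constant. Take $x=\lambda+se^Q$ and let $s\to\infty$. Then $S_Q(x)$ tends to the whole series (4), that is, to $a(Q,\lambda)$. On the other hand $F_Q(x)$ tends to its term $P=Q$, which is also $a(Q,\lambda)$. So $S_Q=F_Q$.

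Finally let $s\to0$. Then $F_Q(\lambda+se^Q)$ tends to the whole series (5), and $S_Q(\lambda+se^Q)$ tends to the sum of $b$ over the $Q$-types with $\nu\le_Q\lambda$. By Lemma 1.1 the only such type is $(Q,\lambda)$. ∎

We pass to power series. Fix integers $n_P\ge0$ with $n_P\ge n_Q$ for $P\subset Q$, and a linear form $\delta$ on $\mathfrak a_0$ such that
$$p_{P,\alpha}=\delta([\alpha^\vee]_P)\in\mathbb Z_{>0}\qquad(P\in\mathcal P,\ \alpha\in\Delta_P^G).$$
Put $m(P,\nu)=n_P+\delta(\nu)$. This covers the data of [LR] §2: take $\delta=\delta_0^G$, of which each $\delta_P^Q$ is a restriction. As is implicit there, we assume that $m$ takes integer values on $\mathfrak P$.

Let $\Lambda_P^Q$ be the quotient of $L_P$ by $\sum_{\alpha\in\Delta_P^Q}\mathbb Z[\alpha^\vee]_P$. For $\mu\in\Lambda_P^Q$ and $\alpha\in\Delta_P^Q$, the elements $[\mu]_Q\in L_Q$ and $\varpi_\alpha^Q(\mu)\in\mathbb R/\mathbb Z$ are well defined. We write $\langle r\rangle$ for the representative of $r\in\mathbb R/\mathbb Z$ in $(0,1]$. For $L_P=X_*(A'_P)$, the next statement is [LR] Theorem 2.4.

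**Theorem 2.2.** — *Let $A$ be a $t$-adically complete $\mathbb Z[[t]]$-module and $a_0:\mathcal P\to A$ any function. Exactly one function $b_0:\mathfrak P\to A$ satisfies*
$$a_0(Q)=\sum_{(P,\nu)\to(Q,\lambda)}\tau_P^Q(\nu)\,t^{m(P,\nu)-m(Q,\lambda)}\,b_0(P,\nu) \tag{6}$$
*for all $(Q,\lambda)\in\mathfrak P$. It is*
$$b_0(Q,\lambda)=\sum_{P\subset Q}\frac{(-1)^{|\Delta_P^Q|}\,t^{n_P-n_Q}\,a_0(P)}{\prod_{\alpha\in\Delta_P^Q}(1-t^{p_{P,\alpha}})}\sum_{\substack{\mu\in\Lambda_P^Q\\ [\mu]_Q=\lambda}}t^{\sum_{\alpha\in\Delta_P^Q}p_{P,\alpha}\langle\varpi_\alpha^Q(\mu)\rangle}. \tag{7}$$

*Proof:* By (2),
$$m(P,\nu)-m(Q,\lambda)=n_P-n_Q+\sum_{\alpha\in\Delta_P^Q}p_{P,\alpha}\,\varpi_\alpha^Q(\nu).$$
For fixed $(Q,\lambda)$, this integer is non-negative and takes each value finitely often on the support of $\widehat\tau_P^Q$, hence also on that of $\tau_P^Q$. So the series (6) converges for any $b_0$. Its term $P=Q$ is $b_0(Q,\lambda)$, and existence and uniqueness follow by induction on $Q$.

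Both (6) and (7) are preserved by $\mathbb Z[[t]]$-linear maps, so it suffices to prove (7) for the free module $A=\mathbb Z[[t]]^{\mathcal P}$. Theorem 2.1, applied in $\mathbb Z((t))^{\mathcal P}$ to $a=t^ma_0$ and $b=t^mb_0$, gives
$$b_0(Q,\lambda)=\sum_{(P,\nu)\to(Q,\lambda)}(-1)^{|\Delta_P^Q|}\,\widehat\tau_P^Q(\nu)\,t^{m(P,\nu)-m(Q,\lambda)}\,a_0(P).$$
As $\nu$ runs through a class $\mu\in\Lambda_P^Q$, its coordinates $\varpi_\alpha^Q(\nu)$ run independently through the cosets $\varpi_\alpha^Q(\mu)$. In particular each class meets the unit cube, so there are finitely many classes above $\lambda$. The condition $\widehat\tau_P^Q(\nu)=1$ restricts each coordinate to $\langle\varpi_\alpha^Q(\mu)\rangle+\mathbb Z_{\ge0}$. Summing the geometric series gives (7). ∎

The rest of this section concerns the existence of $b$ for a general group $A$. It is not used in the sequel.

**Proposition 2.3.** — *For every $\widehat\tau$-summable function $a$ there is a unique $\tau$-summable function $b$ satisfying* (4).

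*Proof:* Relation (4) defines $b(Q,\cdot)$ by induction on $Q$, provided that for each $P\subsetneq Q$ the $b(P,\nu)$ are summable over the $Q$-types $(P,\nu)\to(Q,\lambda)$. The proof of (5) at $P$ involves only subgroups of $P$. So we already know that $b(P,\nu)$ is a signed sum of the $a(P',\nu')$ with $(P',\nu')\to(P,\nu)$ and $\widehat\tau_{P'}^P(\nu')=1$.

By (1), $\varpi_\alpha^Q(\nu')$ equals $\varpi_\alpha^Q(\nu)$ for $\alpha\in\Delta_P^Q$, and $\varpi_\alpha^Q(\nu)+\varpi_\alpha^P(\nu')$ for $\alpha\in\Delta_{P'}^P$. Lemma 1.1 then gives $\widehat\tau_{P'}^Q(\nu')=1$. Thus the $b(P,\nu)$ arise by grouping the terms of a summable family, and they are summable. ∎

**Remark 2.4.** — Theorem 2.1 of [LR] asserts existence, uniqueness and (5) with weaker notions of convergence. The series (5) is cut off by the conditions $\alpha(\nu)\le\alpha(T)$, the series (4) by the conditions $\varpi_\alpha^Q(\nu)\le\varpi_\alpha^Q(T)$, and limits are required as all $\alpha(T)\to\infty$. In that generality the assertion fails.

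Take $G=SL_3$, $\Delta=\{\alpha,\beta\}$ and $A=\mathbb R$. For $n\ge1$ put
$$x_n=(n+2)\alpha^\vee+(2n+1)\beta^\vee,\qquad y_n=n\alpha^\vee+2n\beta^\vee.$$
At these points $(\alpha,\beta)$ takes the values $(3,3n)$ and $(0,3n)$. Let $a(P_0,x_n)=1$, $a(P_0,y_n)=-1$, and $a=0$ elsewhere. The cut-off sums of $a$ for $P_0\subset G$ vanish once $\alpha(T)\ge3$, and its other series are finite, so $a$ satisfies the hypothesis. But if $\Delta^Q=\{\alpha\}$, relation (4) forces $b(Q,\cdot)$ to be $-1$ at the points $(2n+1)[\beta^\vee]_Q$ and $0$ elsewhere. The cut-off sums of $b$ for $Q\subset G$ then tend to $-\infty$. The difficulty does not arise for the power series of Theorem 2.2.

## 3. Semi-stable $G$-bundles.

Let now $k$ be algebraically closed, and let $X$ be a connected smooth projective curve of genus $g\ge2$ over $k$. For definiteness we take $k=\mathbb C$ and form Poincaré series with rational equivariant cohomology, as in [AB]. Only the two identities of Theorem 3.1 are used, so the argument applies to any of the other interpretations listed in [LR] §3 in which they hold.

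A $G$-bundle on $X$ has a degree $d$ in $\pi_1(G)=X_*(A_0)/\sum_{\alpha\in\Delta}\mathbb Z\alpha^\vee$. Its slope is $[d]_G\in X_*(A'_G)$, and the $\varpi_\alpha^G(d)$ are defined in $\mathbb R/\mathbb Z$. Let $P_t(G,d)$ and $P_t^{\rm ss}(G,d)$ be the Poincaré series of the stack of $G$-bundles of degree $d$ and of its semi-stable open substack.

Let $\rho$, $\rho^P$ and $\rho_P=\rho-\rho^P$ be the half sums of the positive roots in $G$, $M_P$ and $N_P$. Let $d_i(M_P)$, $1\le i\le|\Delta^P|$, be the degrees of the basic invariants of the Weyl group of $M_P$ on the span of its coroots. We put
$$a_0(P)=\Bigl(\frac{(1+t)^{2g}}{1-t^2}\Bigr)^{\dim\mathfrak a_P}\ \prod_{i=1}^{|\Delta^P|}\frac{(1+t^{2d_i(M_P)-1})^{2g}}{(1-t^{2d_i(M_P)-2})(1-t^{2d_i(M_P)})},$$
$$n_P=2(g-1)\dim N_P,\qquad\delta=4\rho.$$
As in [LR], the geometric input is the recursion to be solved.

**Theorem 3.1** (Harder–Narasimhan; Atiyah–Bott). — *For every connected reductive group $G$ and every $d\in\pi_1(G)$, we have $P_t(G,d)=a_0(G)$ and*
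$$P_t(G,d)=\sum_{P\in\mathcal P}\ \sum_{\substack{d'\in\pi_1(M_P)\\ d'\mapsto d}}\tau_P^G([d']_P)\,t^{n_P+4\rho([d']_P)}\,P_t^{\rm ss}(M_P,d').$$

*Proof:* The first identity is [AB] Theorem 2.15 for $GL_n$, and is proved in [HL] §2 for all $G$. The second is [AB] Theorem 10.10, with the strata indexed as in [HL] §3.3. ∎

In [LR] the recursion is indexed by slopes in $X_*(A'_P)$ instead of degrees; it is relation (6) for $L_P=X_*(A'_P)$ and the above data. Ho and Liu observed that this differs from Theorem 3.1 when the derived group of $G$ is not simply connected. We solve both recursions. Part (i) below is [LR] Theorem 3.4, and part (ii) is the form given to it in [HL]. For $\mu$ in $\Lambda_P^G$ or in $\pi_1(G)$, put
$$c_P(\mu)=\frac{(-1)^{|\Delta_P^G|}\,a_0(P)\,t^{2(g-1)\dim N_P}}{\prod_{\alpha\in\Delta_P^G}\bigl(1-t^{4\rho_P(\alpha^\vee)}\bigr)}\ t^{4\sum_{\alpha\in\Delta_P^G}\rho_P(\alpha^\vee)\langle\varpi_\alpha^G(\mu)\rangle}.$$

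**Theorem 3.2.** — *Let $G$ be any connected reductive group.*

(i) *The solution of the recursion indexed by slopes is given, for $\lambda\in X_*(A'_G)$, by*
$$b_0(G,\lambda)=\sum_{P\in\mathcal P}\ \sum_{\substack{\mu\in\Lambda_P^G\\ [\mu]_G=\lambda}}c_P(\mu).$$
*If the derived group is simply connected, this is the Poincaré series of the stack of semi-stable $G$-bundles of slope $\lambda$.*

(ii) *For every $d\in\pi_1(G)$,*
$$P_t^{\rm ss}(G,d)=\sum_{P\in\mathcal P}c_P(d).$$

*Proof:* The forms $\rho$ and $\rho^P$ agree on the coroots of $M_P$, and $\rho^P$ vanishes on $\mathfrak a_P$. Hence $\rho([x]_P)=\rho_P(x)$ for all $x$. It follows that
$$p_{P,\alpha}=4\rho_P(\alpha^\vee)=4-4\rho^P(\alpha^\vee)$$
is a positive integer for $\alpha\in\Delta_P^G$. As $2\rho_P$ is a character of $M_P$, the function $m$ is integral on $X_*(A'_P)$. Theorem 2.2 with $L_P=X_*(A'_P)$ now gives the formula in (i).

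For (ii), regard $d$ as a coset in $X_*(A_0)$ and let $L_P$ be its image under $[\cdot]_P$. Two elements of this coset have the same image exactly when they differ by an element of $\sum_{\alpha\in\Delta^P}\mathbb Z\alpha^\vee$. So $d'\mapsto[d']_P$ identifies the set of $d'\in\pi_1(M_P)$ above $d$ with $L_P$, compatibly with the maps for $P\subset Q$. Moreover $\Lambda_P^G$ is a single point.

In Theorem 3.1 for $M_Q$, the exponent attached to $(P,\nu)\to(Q,\lambda)$ is
$$n_P-n_Q+4\rho^Q(\nu)=m(P,\nu)-m(Q,\lambda).$$
Thus $b_0(P,[d']_P)=P_t^{\rm ss}(M_P,d')$ satisfies (6), and (7) gives (ii).

If the derived group is simply connected, every $\pi_1(M_P)$ is torsion free and equals $X_*(A'_P)$. The two recursions then coincide, which proves the last assertion of (i). ∎

## 4. Vector bundles.

Let $G=GL_n$, with $P_0$ upper triangular. The degree $d\in\mathbb Z=\pi_1(G)$ is represented by the cocharacter $(0,\ldots,0,d)$. If $P$ has blocks of sizes $n_1,\ldots,n_s$, then $\dim\mathfrak a_P=s$ and $\dim N_P=\sum_{i<j}n_in_j$, and the $j$-th block contributes invariants of degrees $2,\ldots,n_j$. For the simple root $\alpha$ separating the blocks $j$ and $j+1$, we have
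$$2\rho_P(\alpha^\vee)=n_j+n_{j+1},\qquad\varpi_\alpha^G(d)=-\frac{n_1+\cdots+n_j}{n}\,d\pmod{\mathbb Z}.$$
Theorem 3.2 becomes Zagier's formula.

**Theorem 4.1.** — *The stack of semi-stable vector bundles of rank $n$ and degree $d$ on $X$ has Poincaré series*
$$\begin{aligned}\sum_{s=1}^n(-1)^{s-1}\Bigl(\frac{(1+t)^{2g}}{1-t^2}\Bigr)^s\sum_{\substack{n_1,\ldots,n_s\ge1\\ n_1+\cdots+n_s=n}}&\ \prod_{j=1}^s\prod_{i=1}^{n_j-1}\frac{(1+t^{2i+1})^{2g}}{(1-t^{2i})(1-t^{2i+2})}\\ &\cdot\frac{t^{\,2(g-1)\sum_{i<j}n_in_j+2\sum_{j=1}^{s-1}(n_j+n_{j+1})\langle-(n_1+\cdots+n_j)d/n\rangle}}{\prod_{j=1}^{s-1}\bigl(1-t^{2(n_j+n_{j+1})}\bigr)}.\end{aligned}$$
∎

When $d$ is prime to $n$, multiplying this series by $1-t^2$ gives the Poincaré polynomial of the moduli space of stable bundles ([AB] §9). This recovers [LR] Theorem 4.1.
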